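\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Rigidity of Bott--Samelson towers]{Rigidity of Bott--Samelson towers and flag--compatibility of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
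A Bott--Samelson variety is built from a point by successive extensions, and in the multiply laced types the extension classes may have moduli. Occhetta and Sol\'a Conde proved that every complete flag manifold has a reduced word of maximal length for which the classes that are non trivial on repeated curves produce no new varieties. We give a short proof that treats all Dynkin diagrams at once and applies to every word. The map to the flag manifold survives a small change of the class, and the maximal torus makes every admissible change small.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every word in the nodes of the Dynkin diagram of a semisimple group $G$ determines a tower of $\P^1$-bundles with sections
$$
Z_r\lra Z_{r-1}\lra\cdots\lra Z_0=\{x\},
$$
together with a morphism $f:Z_r\to G/B$. These are the Bott--Samelson varieties (\cite{BS58,Dem74}). Their construction uses nothing about $G/B$ except its $\P^1$-fibrations, and this is the basis of the characterization of complete flag manifolds in \cite{OSWW,OSW}. Given a manifold with enough $\P^1$-fibrations, one attaches to it a Cartan matrix, hence a model $G/B$, and compares the two by means of their towers.

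The comparison is made one level at a time. The bundle $Z_k\to Z_{k-1}$ is defined by a cocycle in a group $H^1(Z_{k-1},f^*K_j)$, where $j$ is the $k$-th letter of the word and $K_j$ is the relative canonical bundle of the $j$-th fibration. What one knows about this cocycle is that it does not vanish on the curves coming from earlier occurrences of $j$. The word is called {\em flag--compatible} if, at every level, all cocycles with this property give varieties isomorphic to $Z_k$ (Definition \ref{def:compatible}).

Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski obtained flag--compatibility by showing that the groups involved have dimension at most one. This works for all reduced words in the simply laced types, and for suitable words of maximal length in types ${\rm B}$ and ${\rm C}$ (\cite[Propositions 4.6 and 4.8]{OSWW}). The types ${\rm G}_2$ and ${\rm F}_4$, where larger groups cannot be avoided, were settled by Occhetta and Sol\'a Conde in \cite{OS}. They select one word in each type and identify the extra parameters with variations of a geometric structure: a Cayley bundle on the five dimensional quadric for ${\rm G}_2$, and a skew--symmetric form on a rank six bundle over a plane for ${\rm F}_4$. The outcome, which is the main theorem of \cite{OS}, is the last sentence of the following statement.

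\begin{main}
Let $\cD(D)=G/B$ be a complete flag manifold. Every word in the nodes of its Dynkin diagram is flag--compatible with $\cD(D)$. In particular, $\cD(D)$ admits a flag--compatible reduced word of maximal length.
\end{main}

Our proof neither counts nor interprets the extra parameters. It rests on two observations. First, $H^1(Z_k,f^*\cT_{G/B})=0$, so the morphism $f$ deforms along with the cocycle. A tower that maps to $G/B$ with the right degrees is the Bott--Samelson tower, and so all the cocycles near the standard one define the same tower. Second, up to a scalar, a one--parameter subgroup of $G$ moves any admissible cocycle as near to the standard one as we wish. The cohomological input for both observations comes from a single induction on the length of the word. No result of \cite{OSWW,OS} is needed, and neither is the classification of Dynkin diagrams.

Several ingredients have appeared before. The descent rules for cohomology go back to Demazure (\cite{Dem76}); we use them as in \cite{OSWW,OS}, but keep track of the torus action. The vanishing of the higher cohomology of $\cT_{G/B}$ on Schubert varieties is a theorem of Kannan (\cite[Theorems 4.1 and 6.5]{Kan}). The description of the weights in Proposition \ref{prop:roots}\,(1) is essentially the key lemma of Grojnowski and Shepherd-Barron (\cite[Section 4.3]{GSB}). We prove what we need of these results. That a morphism deforms with its source when the above $H^1$ vanishes is a standard fact, in the line of Kodaira's stability theorem (\cite{Kod}), and we quote it as Fact \ref{fact:hom}.

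The work closest to ours in method is \cite{GSB}, which proves the characterization of flag varieties uniformly and over any base. The cocycles compared there come from a given variety with $\P^1$-fibrations, and they are shown to be invariant by letting the starting point move in that variety (\cite[Section 4.4]{GSB}). Flag--compatibility concerns also the cocycles that are not invariant, for which no such variety is given. Our contribution is to handle them by combining the torus action with the stability of $f$.

It is asked in \cite{OS} whether isotropy structures account for the extra parameters of every reduced word, with the comment that new varieties might appear if they do not. The Main Theorem shows that admissible cocycles never give new towers. It does not address the interpretation by isotropy structures.

\bigskip
\noindent{\bf Outline of the paper: }
Section \ref{sec:notn} fixes conventions. Section \ref{sec:BS} contains the definitions, the precise form of the Main Theorem (Theorem \ref{thm:main}), and the descent rules. In Section \ref{sec:roots} we apply these rules to positive roots, and in Section \ref{sec:proof} we prove the theorem.

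\section{Notation}\label{sec:notn}

We work over $\C$, and $\P(\cF)$ denotes the space of rank one quotients of $\cF$. Let $G$ be a semisimple group, with Dynkin diagram $\cD$ (possibly disconnected) and set of nodes $D$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The roots of $B$ are called positive, and $\alpha_i$, $i\in D$, are the simple roots. A root is {\em short} if it has minimal length in its irreducible component; thus every root of a simply laced component is short.

We use three elementary properties of root systems (\cite[9.4, 10.2, 10.4]{Hum}): root strings are unbroken; the reflection $s_\alpha$ in a simple root $\alpha$ permutes the positive roots different from $\alpha$; and an irreducible component has at most two root lengths.

Set $X=\cD(D)=G/B$ and $x=eB$, and let $\cT_X$ be the tangent bundle of $X$. For $i\in D$, the minimal parabolic subgroup $P_i\supset B$ gives a $\P^1$-bundle
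$$
\pi_i:X\lra X^i:=G/P_i.
$$
We write $K_i$ for its relative canonical bundle and $\Gamma_i$ for the numerical class of its fibers.

For a character $\lambda$ of $T$, let $L(\lambda)=G\times^B\C_\lambda$ be the equivariant line bundle whose fiber at $x$ has weight $\lambda$. Then
$$
K_i=L(\alpha_i),\qquad L(\lambda)\cdot\Gamma_i=-\langle\lambda,\alpha_i^\vee\rangle.
$$
Since $B$ is solvable, a $G$-equivariant vector bundle on $X$ has an equivariant filtration with quotients $L(\lambda)$, where $\lambda$ runs over the weights of its fiber at $x$.

\section{Bott--Samelson varieties}\label{sec:BS}

It will be convenient to remember the projections and the sections of a Bott--Samelson variety, and not only the variety itself.

\begin{definition}\label{def:tower}
A {\em tower} of height $r$ is a sequence of $\P^1$-bundles $q_k:Y_k\to Y_{k-1}$, $k=1,\dots,r$, each with a chosen section, where $Y_0$ is a point. By means of the sections we regard $Y_0\subset Y_1\subset\dots\subset Y_r$, and we denote by $C_k\subset Y_k$ the fiber of $q_k$ through the point $Y_0$. An {\em isomorphism of towers} is a sequence of isomorphisms commuting with projections and sections. We often denote a tower by its top term.
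\end{definition}

\begin{setup}\label{set:BS}
Fix a {\em word} $w=(l_1,\dots,l_r)$, that is, any finite sequence of elements of $D$. Its {\em Bott--Samelson tower}, with its morphisms $f_k:Z_k\to X$, is defined by taking $f_0$ to be the inclusion of $Z_0=\{x\}$, and
$$
Z_k:=Z_{k-1}\times_{X^{l_k}}X=\{(z,y)\in Z_{k-1}\times X\mid \pi_{l_k}(f_{k-1}(z))=\pi_{l_k}(y)\}.
$$
The bundle map $p_k:Z_k\to Z_{k-1}$ and the morphism $f_k$ are the two projections, and the section is $(\id,f_{k-1})$. Since $f_k$ restricts to $f_{k-1}$, we write $f$ for all these morphisms. The relative canonical bundle of $p_k$ is $f^*K_{l_k}$. The torus $T$ fixes $x$, so it acts on the tower, and $f$ is equivariant.
\end{setup}

Our $Z_k$ is the variety denoted by $Z_{w[r-k]}$ in \cite{OS}. As $X$ is homogeneous, nothing is lost by taking $x$ as the starting point.

Let $q:Y\to Z$ be a $\P^1$-bundle with a section $S\cong Z$, of conormal bundle $K$. Pushing forward the sequence $0\to\cO_Y\to\cO_Y(S)\to\cO_S(S)\to0$ and twisting by $K$ gives an extension
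\begin{equation}\label{eq:ext}
0\lra K\lra\cF\lra\cO_Z\lra0,
\end{equation}
such that $Y=\P(\cF)$ and $S$ corresponds to the quotient $\cO_Z$. For the bundle $p_k$ we have $K=f^*K_{l_k}$, and the construction is $T$-equivariant. The class of the extension is therefore a {\em $T$-invariant} element
$$
\zeta_k\in V_k:=H^1(Z_{k-1},f^*K_{l_k}).
$$
Conversely, any cocycle $\zeta\in V_k$ defines an extension \eqref{eq:ext} on $Z_{k-1}$, hence a $\P^1$-bundle with a section $Y_\zeta\to Z_{k-1}$. We view $Y_\zeta$ as a tower of height $k$, so that $Y_{\zeta_k}=Z_k$.

\begin{definition}[\cite{OS}]\label{def:compatible}
A cocycle $\zeta\in V_k$ is {\em non trivial on repeated curves} if $\zeta|_{C_i}\neq0$ for every $i<k$ with $l_i=l_k$. The word $w$ is {\em flag--compatible with $\cD(D)$} if the varieties $Y_\zeta$ and $Z_k$ are isomorphic for every $k$ and every such $\zeta\in V_k$.
\end{definition}

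\begin{remark}\label{rem:repeated}
Let $i<k$ with $l_i=l_k$.

(1) In \cite{OS} the curve $C_i$ may be any fiber of $p_i$. This makes no difference: the restrictions of $\zeta$ to these fibers are the values of a global section of $R^1p_{i*}(f^*K_{l_i})\cong\cO_{Z_{i-1}}$, so they are all zero or all nonzero.

(2) We have $\zeta_k|_{C_i}\neq0$. Indeed, $f$ maps $C_i$ isomorphically onto a fiber of $\pi_{l_k}$, so $p_k^{-1}(C_i)=C_i\times C_i$, with the diagonal as its chosen section. A splitting of \eqref{eq:ext} over $C_i$ would give a curve disjoint from the diagonal, which is ample.
\end{remark}

We will prove the Main Theorem in the following sharper form.

\begin{theorem}\label{thm:main}
Let $w=(l_1,\dots,l_r)$ be any word, let $1\le k\le r$, and let $\zeta\in V_k$ be non trivial on repeated curves. Then $Y_\zeta$ and $Z_k$ are isomorphic as towers.
\end{theorem}

The isomorphism will in general induce a nontrivial automorphism of $Z_{k-1}$. The theorem of \cite{OS} follows by taking for $w$ any reduced expression of the longest element of the Weyl group.

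\subsection{Equivariant descent rules}\label{ssec:descent}

Write $H^q(Z_k,\lambda)$ for the $T$-module $H^q(Z_k,f^*L(\lambda))$. For finite dimensional $T$-modules, $E\le E'$ will mean that no weight has larger multiplicity in $E$ than in $E'$.

\begin{proposition}\label{prop:descent}
Let $k\ge1$, and set $\alpha=\alpha_{l_k}$ and $m=\langle\lambda,\alpha^\vee\rangle$. For every $q$:
\begin{enumerate}
\item[$(+)$] if $m\le0$, then $H^q(Z_k,\lambda)\le\bigoplus_{t=0}^{-m}H^q(Z_{k-1},\lambda+t\alpha)$;
\item[$(-)$] if $m\ge1$, then $H^q(Z_k,\lambda)\le\bigoplus_{t=1}^{m-1}H^{q-1}(Z_{k-1},\lambda-t\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\pi=\pi_{l_k}$. On the fiber $P_{l_k}/B\cong\P^1$ of $\pi$, the bundle $L(\lambda)$ has degree $-m$, so its cohomology is concentrated in one degree $e$. If $m\le0$, then $e=0$ and the weights are $\lambda+t\alpha$, $0\le t\le-m$. If $m\ge1$, then $e=1$ and, by Serre duality, the weights are $\lambda-t\alpha$, $1\le t\le m-1$. Each weight has multiplicity one. By the Leray spectral sequence and base change,
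$$
H^q(Z_k,\lambda)\cong H^{q-e}\big(Z_{k-1},f^*\pi^*R^e\pi_*L(\lambda)\big).
$$
The bundle $\pi^*R^e\pi_*L(\lambda)$ is equivariantly filtered by the line bundles associated with the weights just listed. The long exact cohomology sequences of this filtration give the result.
\end{proof}

We will also use that, $Z_k$ being a tower, $H^0(Z_k,\cO)$ is the trivial module $\C$ and $H^q(Z_k,\cO)=0$ for $q>0$.

\section{Cohomology of positive roots}\label{sec:roots}

We first record what the descent rules do to a positive root.

\begin{lemma}\label{lem:string}
In Proposition \ref{prop:descent}, assume that $\lambda=\beta$ is a positive root different from $\alpha$, and let $\gamma\neq\beta$ be one of the characters $\beta\pm t\alpha$ appearing on the right hand side. Then $\gamma$ is a nonsimple positive root in the irreducible component of $\beta$. Moreover $|\gamma|\le|\beta|$ in case $(+)$, and $|\gamma|<|\beta|$ in case $(-)$.
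\end{lemma}

\begin{proof}
The existence of $\gamma$ forces $m\ne0$, so $\alpha$ and $\beta$ lie in the same component. Both $\beta$ and $s_\alpha\beta=\beta-m\alpha$ are positive roots, and $\gamma\in\beta+\mathbb Z\alpha$ lies on the segment joining them; hence $\gamma$ is a root of that component. It is obtained by adding a positive multiple of $\alpha$ to $\beta$ in case $(+)$, and to $s_\alpha\beta$ in case $(-)$, so it is positive and not simple. Finally, the endpoints of the segment have the same length, and in case $(-)$ the point $\gamma$ is interior to it. This gives the inequalities.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $\beta$ be a positive root, and $0\le k\le r$.
\begin{enumerate}
\item The nonzero weights of $\bigoplus_qH^q(Z_k,\beta)$ are positive roots. The weight zero has multiplicity at most one, and it does not occur unless $\beta\in\{\alpha_{l_1},\dots,\alpha_{l_k}\}$.
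\item If $\beta$ is short and not simple, then $H^1(Z_k,\beta)=0$.
\item $H^2(Z_k,\beta)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ the only cohomology is $H^0(Z_0,\beta)=\C_\beta$. Let $k\geq 1$ and $\alpha=\alpha_{l_k}$. If $\beta=\alpha$, then rule $(-)$ reads $H^q(Z_k,\beta)\le H^{q-1}(Z_{k-1},\cO)$. This gives (1) and (3), while (2) does not apply. Assume then that $\beta\neq\alpha$, so that Lemma \ref{lem:string} is available.

(1) On the right hand side of the relevant rule, $\beta$ appears at most once, and all the other characters are nonsimple positive roots. By induction all the terms have only positive roots as nonzero weights, and only the term of $\beta$ can contain the weight zero. The assertion follows from the one for $\beta$ on $Z_{k-1}$.

(2) In case $(+)$ all the roots on the right are short and not simple, and we conclude by induction. In case $(-)$ the sum is empty, since no root of the component is shorter than $\beta$.

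(3) In case $(+)$ we conclude by induction. In case $(-)$ the roots on the right are not simple and are shorter than $\beta$. Since there are at most two lengths in the component, they are short, and their $H^1$ vanishes by (2).
\end{proof}

\begin{corollary}[cf.\ \cite{Kan}]\label{cor:tangent}
$H^1(Z_k,f^*\cT_X)=0$ for every $k$.
\end{corollary}

\begin{proof}
Let $\mathfrak b\subset\mathfrak g$ be the Lie algebras of $B\subset G$, and $\cB=G\times^B\mathfrak b$. We have an exact sequence of vector bundles
$$
0\lra\cB\lra\mathfrak g\otimes\cO_X\lra\cT_X\lra0.
$$
Since $H^1(Z_k,\cO)=0$, the group $H^1(Z_k,f^*\cT_X)$ injects into $H^2(Z_k,f^*\cB)$. Now $\cB$ is filtered by copies of $\cO_X$ and by the bundles $L(\beta)$, with $\beta$ a positive root, so the latter group is zero by Proposition \ref{prop:roots}\,(3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $k\geq 1$, set $V=V_k$, and consider the set
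$$
U:=\{\zeta\in V\mid Y_\zeta\cong Z_k\mbox{ as towers}\}.
$$
We will show that $U$ contains a neighborhood of $\zeta_k$, and then that every cocycle which is non trivial on repeated curves can be moved into that neighborhood without changing its tower.

\subsection{Step I: Cocycles near $\zeta_k$.}

A Bott--Samelson tower can be recognized from the degrees of a morphism to $X$.

\begin{lemma}\label{lem:recognize}
Let $Y_k$ be a tower of height $k$, and let $h:Y_k\to X$ be a morphism such that $h_*C_i$ has numerical class $\Gamma_{l_i}$ for $i=1,\dots,k$. Then $Y_k\cong Z_k$ as towers.
\end{lemma}

\begin{proof}
After composing $h$ with an element of $G$, we may assume that $h(Y_0)=x$. Suppose inductively that the towers $Y_{i-1}$ and $Z_{i-1}$ have been identified in such a way that $h|_{Y_{i-1}}=f$.

The fibers of $q_i:Y_i\to Y_{i-1}$ are numerically equivalent to $C_i$. By the hypothesis, each of them is contracted by $\pi_{l_i}\circ h$, and is mapped by $h$ with degree one onto a fiber of $\pi_{l_i}$. Since each of them meets the section $Y_{i-1}$, we have $\pi_{l_i}\circ h=\pi_{l_i}\circ f\circ q_i$ on $Y_i$. We obtain a morphism
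$$
(q_i,h):Y_i\lra Z_{i-1}\times_{X^{l_i}}X=Z_i
$$
of $\P^1$-bundles over $Z_{i-1}$. It is an isomorphism on every fiber, hence an isomorphism. It takes the section to the section and identifies $h|_{Y_i}$ with $f$, which completes the induction.
\end{proof}

To produce such morphisms we use the basic properties of the scheme of morphisms. See \cite[Sections I.1 and I.2]{Kol}, and \cite[Expos\'e III, Section 5]{SGA1} for the obstruction to extending a morphism over an infinitesimal thickening.

\begin{fact}\label{fact:hom}
Let $\cY\to S$ be a smooth projective morphism of varieties, and $X$ a smooth projective variety. The pairs $(s,h)$, with $s\in S$ and $h:\cY_s\to X$ a morphism, are the closed points of a scheme $M=\Hom_S(\cY,X\times S)$, locally of finite type over $S$, which carries a universal morphism $\cY\times_SM\to X$. If $H^1(\cY_s,h^*\cT_X)=0$, then $M\to S$ is smooth at $(s,h)$.
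\end{fact}

\begin{proposition}\label{prop:open}
The set $U$ contains a Zariski open neighborhood of $\zeta_k$.
\end{proposition}

\begin{proof}
The identity of $V$, seen as an element of
$$
V^\vee\otimes V\subset\C[V]\otimes V=H^1(V\times Z_{k-1},\cO_V\boxtimes f^*K_{l_k}),
$$
defines an extension on $V\times Z_{k-1}$ whose restriction to $\{\zeta\}\times Z_{k-1}$ has class $\zeta$. Its projectivization is a smooth projective family $\cY\to V$ with fibers $Y_\zeta$.

By Corollary \ref{cor:tangent} and Fact \ref{fact:hom}, the point $(\zeta_k,f)$ of $\Hom_V(\cY,X\times V)$ has a connected open neighborhood $M^\circ$ which is smooth over $V$. In particular the image of $M^\circ$ in $V$ is open.

For every $i\le k$, the curves $C_i\subset Y_\zeta$ form a $\P^1$-bundle over $V$. Hence, for any line bundle $L$ on $X$, the degree of $h^*L$ on $C_i$ is constant as $(\zeta,h)$ varies in $M^\circ$. At $(\zeta_k,f)$ it equals $L\cdot\Gamma_{l_i}$. Lemma \ref{lem:recognize} thus applies to every $(\zeta,h)\in M^\circ$, and the image of $M^\circ$ is contained in $U$.
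\end{proof}

\subsection{Step II: Moving a cocycle towards $\zeta_k$.}

Choose a one--parameter subgroup $\tau:\C^*\to T$ with $\langle\beta,\tau\rangle>0$ for every positive root $\beta$.

\begin{proposition}\label{prop:limit}
If $\zeta\in V$ is non trivial on repeated curves, then there exists $c\in\C^*$ such that $\lim_{t\to0}c\,\tau(t)\cdot\zeta=\zeta_k$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:roots}\,(1) to $V=H^1(Z_{k-1},\alpha_{l_k})$. Its nonzero weights are positive roots, so $\tau(t)\cdot\zeta$ tends to the component $\zeta^0\in V^T$ of $\zeta$ of weight zero. Recall that also $\zeta_k\in V^T$.

If $l_k\notin\{l_1,\dots,l_{k-1}\}$, then $V^T=0$, so $\zeta^0=\zeta_k=0$ and we take $c=1$.

Otherwise let $i<k$ with $l_i=l_k$. The curve $C_i$ is $T$-stable, and $f^*K_{l_k}$ restricts equivariantly to its canonical bundle $\omega_{C_i}$. Since $T$ acts trivially on $H^1(C_i,\omega_{C_i})$, restriction to $C_i$ kills the components of nonzero weight. Therefore $\zeta^0|_{C_i}=\zeta|_{C_i}\neq0$. By Remark \ref{rem:repeated}\,(2) we also have $\zeta_k\ne0$. As $\dim V^T\le1$, it follows that $\zeta_k=c\,\zeta^0$ for some $c\in\C^*$.
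\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying a cocycle by a nonzero scalar changes neither its $\P^1$-bundle nor the section. An element $g\in T$ acts on $Z_{k-1}$ as an automorphism of towers, and $Y_{g\cdot\zeta}$ is the pullback of $Y_\zeta$ by $g^{-1}$. Hence $U$ is stable under $\C^*$ and under $T$.

Let $\zeta$ be non trivial on repeated curves. By Propositions \ref{prop:open} and \ref{prop:limit}, we have $c\,\tau(t)\cdot\zeta\in U$ for some $c,t\in\C^*$. Therefore $\zeta\in U$.
\end{proof}

Since the isomorphisms we have found respect the towers, the theorem can be applied level after level. This gives a description of Bott--Samelson towers that refers only to the word and to the Cartan matrix.

\begin{corollary}\label{cor:towers}
Let $Y_r$ be a tower of height $r$, and let $\omega_k$ be the relative canonical bundle of $q_k$. Then $Y_r$ is isomorphic to the Bott--Samelson tower of $(l_1,\dots,l_r)$ if and only if, for all $i<k$:
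\begin{enumerate}
\item $\omega_k\cdot C_i=K_{l_k}\cdot\Gamma_{l_i}$;
\item $q_k^{-1}(C_i)\cong\P^1\times\P^1$ whenever $l_i=l_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by Setup \ref{set:BS} and Remark \ref{rem:repeated}\,(2). Conversely, assume that they hold and that the towers $Y_{k-1}$ and $Z_{k-1}$ have been identified. A line bundle on a tower is determined by its degrees on the curves $C_i$. By (1), the conormal bundle $\omega_k|_{Y_{k-1}}$ of the section is then $f^*K_{l_k}$, so that $Y_k=Y_\zeta$ for some $\zeta\in V_k$. If $l_i=l_k$ and $\zeta|_{C_i}=0$, then $q_k^{-1}(C_i)\cong\P(\cO\oplus\cO(-2))$, contrary to (2). Theorem \ref{thm:main} now gives $Y_k\cong Z_k$ as towers.
\end{proof}

\begin{remark}
The construction of Setup \ref{set:BS} can be carried out on any projective manifold with smooth $\P^1$-fibrations indexed by $D$. If its intersection numbers $K_i\cdot\Gamma_j$ are those of $G/B$, the resulting towers satisfy (1) and (2), for the same reasons as $Z_r$ does. Corollary \ref{cor:towers} therefore supplies, for every diagram and every word, the comparison of towers on which the characterization of complete flag manifolds in \cite{OSWW} is based.
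\end{remark}

\end{document}
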